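\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\ga}{\Gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[The tau constant and graph immersions]
{A short proof of the immersion formula for the tau constant of a metrized graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cinkir's formula for the tau constant of a metrized graph
whose edges have been replaced by arbitrary graphs. The proof consists of an identity
for the resistance function and one application of the product rule. It treats
bridges and self-loops together with the other edges. We show how the formulas for
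two-point unions, identification of points, deletion, contraction and multiple edges
are read off from it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

T. Chinburg and R. Rumely \cite{CR} and S. Zhang \cite{Zh} developed potential theory
on metrized graphs in order to construct pairings on curves over non-archimedean
fields. M. Baker and Rumely \cite{BR} studied an invariant $\tau(\ga)$ arising from
this theory, the tau constant, and conjectured that its ratio to the total length of
$\ga$ is bounded away from zero. Z. Cinkir \cite{C2}, \cite{C3} proved the conjecture
for several families of graphs, and a proof in general is given in a recent preprint
of R. Wang \cite{W}. R. de Jong and F. Shokrieh \cite{dJS2} related $\tau(\ga)$ to the
tropical moment of the Jacobian of $\ga$.

The central result of \cite{C2} is the immersion formula
\cite[Theorems 4.7 and 4.9]{C2}, which gives the tau constant of the graph obtained
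by substituting a graph with two marked points for each edge of $\ga$. The formulas
of that article for two-point unions, deletion and contraction are derived from it.
Cinkir's proof finds the resistance function of the new graph by circuit reductions
and expands the square of its derivative into six integrals. These are evaluated by
means of four preparatory results
\cite[Corollary 2.19, Lemma 2.20, Theorems 2.21 and 4.3]{C2}, and the outcome is
matched with an explicit expression for $\tau(\ga)$ as a sum over edges
\cite[Proposition 2.9]{C2}. According to \cite{C2}, the thesis \cite{C1} contains a
second proof for two-point unions. We know of no other proof of the general formula.

In this paper, we prove the immersion formula without any of these preparatory
results, and without the explicit expression for $\tau(\ga)$. Like Cinkir, we
integrate the squared derivative of the resistance function over each inserted graph.
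What is different is that we first write this function as a sum of two terms: one
belongs to the inserted graph alone, and the other is the resistance function of
$\ga$ composed with a voltage function. The square of the first term accounts for the
tau constant of the inserted graph, the square of the second gives back $\tau(\ga)$,
and the cross term is the correction in the formula. A single use of the product rule
establishes all of this at once. The proof occupies \S\ref{sec immersion} and uses
only the standard facts listed in \S\ref{sec tau}. Other graph operations are treated
in \S\ref{sec operations}.

Our expression for the resistance function is equivalent to the one found by circuit
reductions in the proof of \cite[Theorem 4.7]{C2}, and we verify it directly. It is
closely related to the explicit Rayleigh laws of de Jong and Shokrieh \cite{dJS1} and
of Cinkir \cite{C4}, and to the formulas of W. Barrett et al.\ \cite{BEFKS} for graphs
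with a two-vertex cut. Circuit reductions were avoided earlier in \cite{dJS2}, in a
derivation of the edge sum for $\tau(\ga)$.

\section{The voltage function and the tau constant}\label{sec tau}

In this section, we fix notation and list the facts that will be used. They can be
found in \cite{CR}, \cite{BR} and \cite{BF}.

A \textit{metrized graph} $\ga$ is a finite connected graph in which each edge $e_i$
is identified with an interval $[0,L_i]$, where $L_i>0$. Self-loops and parallel
edges are allowed. We write $p_i$ and $q_i$ for the end points of $e_i$ corresponding
to $0$ and $L_i$, $V(\ga)$ for the vertex set, and $\ell(\ga)=\sum_i L_i$.

Let $\cP(\ga)$ be the algebra of continuous, piecewise polynomial real functions on
$\ga$. For $f,g\in\cP(\ga)$ we put
\[
\ip{f}{g}_\ga=\int_\ga f'g'\,dx, \qquad \|f\|_\ga^2=\ip{f}{f}_\ga .
\]
For $y,z\in\ga$, the \textit{voltage function} $j_z(\cdot,y)$ is the piecewise linear
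function which vanishes at $z$ and has Laplacian $\delta_y-\delta_z$. It is linear on
each edge when $y$ and $z$ are vertices. Green's identity states that
\begin{equation}\label{eqn green}
\ip{j_z(\cdot,y)}{f}_\ga=f(y)-f(z) \qquad \text{for every } f\in\cP(\ga).
\end{equation}
This property determines $j_z(\cdot,y)$ in $\cP(\ga)$ up to a constant, since the
difference of two solutions has norm zero. The \textit{resistance function} is
$r(x,y)=j_y(x,x)$, and $r(\cdot,y)$ is continuous and piecewise quadratic. We write
$j^\ga$ and $r_\ga$ when the graph has to be named.

By \eqref{eqn green}, $j_z(x,y)=\ip{j_z(\cdot,x)}{j_z(\cdot,y)}_\ga$ is symmetric in
$x$ and $y$, and $j_y(\cdot,x)$ differs from $j_z(\cdot,x)-j_z(\cdot,y)$ by a
constant. Taking squared norms gives
\begin{equation}\label{eqn three}
r(x,y)=r(x,z)+r(y,z)-2j_z(x,y).
\end{equation}
In particular $r$ is symmetric, and adding two instances of \eqref{eqn three} gives
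\begin{equation}\label{eqn split}
r(x,p)=j_x(p,q)+j_p(x,q).
\end{equation}

Let $R_i$ be the resistance between $p_i$ and $q_i$ in $\ga-e_i$, the graph with the
interior of $e_i$ removed. Thus $R_i=0$ for a self-loop, and $R_i=\infty$ for a
bridge. The parallel law $r(p_i,q_i)=L_iR_i/(L_i+R_i)$ can be written as
\begin{equation}\label{eqn parallel}
\frac{L_i-r(p_i,q_i)}{L_i^2}=\frac{1}{L_i+R_i},
\end{equation}
where both sides are $0$ for a bridge.

The following description of the tau constant may be taken as its definition.

\begin{lemma}\cite[Lemma 14.4]{BR}\label{lem tau}
We have $4\tau(\ga)=\|r(\cdot,y)\|_\ga^2$ for every $y\in\ga$.
\end{lemma}

\begin{notation}
Following \cite{C2}, for $p,q\in\ga$ we set
\[
A_{p,q,\ga}=\int_\ga j_x(p,q)\Big(\frac{d}{dx}j_p(x,q)\Big)^2dx .
\]
\end{notation}

When all lengths are multiplied by $\lambda>0$, the quantities $j$, $r$ and $\tau$
are multiplied by $\lambda$, and $A_{p,q,\ga}$ by $\lambda^2$. We write $\ga^N$ for
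the rescaling of $\ga$ to total length $1$.

\section{The tau constant and graph immersions}\label{sec immersion}

For each edge $e_i$ of $\ga$, let $\beta_i$ be a metrized graph with two marked
points, also denoted by $p_i$ and $q_i$, such that
\[
r_{\beta_i}(p_i,q_i)=L_i .
\]
Let $G$ be the graph obtained from $\ga$ by replacing every $e_i$ by $\beta_i$, with
the marked points attached to the end points of the same name. If $e_i$ is a
self-loop, the two marked points of $\beta_i$ become one point of $G$. A function on
$G$ gives a function on each $\beta_i$, and $\ip{f}{g}_G=\sum_i\ip{f}{g}_{\beta_i}$.

On $\beta_i$ we consider the two functions
\[
u_i(x)=j^{\beta_i}_{p_i}(x,q_i), \qquad h_i(x)=j^{\beta_i}_x(p_i,q_i).
\]
Then $u_i(p_i)=0$, $u_i(q_i)=L_i$ and $h_i(p_i)=h_i(q_i)=0$. By \eqref{eqn split},
\begin{equation}\label{eqn hu}
r_{\beta_i}(\cdot,p_i)=h_i+u_i .
\end{equation}
If $\beta_i$ is the segment $[0,L_i]$ itself, then $u_i(s)=s$ and $h_i=0$.

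First we express the resistance function of $G$ in terms of $h_i$ and $u_i$.

\begin{lemma}\label{lem res}
Fix $y\in V(\ga)$. On the edge $e_i=[0,L_i]$, the function $r_\ga(\cdot,y)$ is a
polynomial $\varphi_i$ with $\varphi_i''=-2/(L_i+R_i)$, and
\[
r_G(x,y)=h_i(x)+\varphi_i(u_i(x)) \qquad \text{for every } x\in\beta_i .
\]
\end{lemma}

\begin{proof}
We begin with the classical fact that the replacement preserves voltages at the
vertices. Let $a,b\in V(\ga)$ and $k=j_a^\ga(\cdot,b)$. Extend $k$ from $V(\ga)$ to a
function $K$ on $G$ by setting
\[
K=k(p_m)+\frac{k(q_m)-k(p_m)}{L_m}\,u_m \quad\text{on each } \beta_m .
\]
Given $f\in\cP(G)$, let $\bar f$ be the function on $\ga$ which agrees with $f$ on
$V(\ga)$ and is linear on the edges. Using \eqref{eqn green} on each $\beta_m$ and
then on $\ga$, we get
\[
\ip{K}{f}_G=\sum_m\frac{\big(k(q_m)-k(p_m)\big)\big(f(q_m)-f(p_m)\big)}{L_m}
=\ip{k}{\bar f}_\ga=f(b)-f(a).
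\]
Hence $K=j_a^G(\cdot,b)$. In particular, $j^G=j^\ga$ and $r_G=r_\ga$ on $V(\ga)$.

Now fix $i$ and drop it from the notation. Let $x\in\beta$ and $t=u(x)/L$. The
formula for $K$ shows that $j^G_p(x,q)=t\,r_\ga(p,q)$. The function
$w=j_p^\beta(\cdot,x)-tu$ vanishes at $p$, and also at $q$ because
$j_p^\beta(q,x)=u(x)=tL$. We extend it by zero to $G$. By \eqref{eqn green} on
$\beta$, we have $\ip{w}{f}_G=f(x)-f(p)-t\big(f(q)-f(p)\big)$ for every $f\in\cP(G)$.
Therefore
\[
j_p^G(\cdot,x)=w+t\,j_p^G(\cdot,q).
\]
Evaluating this at $y$, where $w$ vanishes, gives $j_p^G(y,x)=t\,j_p^\ga(y,q)$.
Evaluating it at $x$ gives
\begin{equation*}
\begin{split}
r_G(x,p)&=r_\beta(x,p)-t^2L+t^2r_\ga(p,q)\\
&=h(x)+u(x)-\frac{u(x)^2}{L+R}, \quad\text{by \eqref{eqn hu} and \eqref{eqn parallel}.}
\end{split}
\end{equation*}
So \eqref{eqn three}, applied in $G$ with $z=p$, yields
$r_G(x,y)=h(x)+\varphi(u(x))$, where
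\begin{equation}\label{eqn phi}
\varphi(s)=r_\ga(y,p)+\Big(1-\frac{2j_p^\ga(y,q)}{L}\Big)s-\frac{s^2}{L+R}.
\end{equation}
This polynomial does not depend on the inserted graphs. Replacing every edge by
itself, we see that $\varphi(s)=r_\ga(s,y)$ for $s\in[0,L]$.
\end{proof}

Next we compute the norm of a function of this form. Again we omit the index $i$.

\begin{lemma}\label{lem norm}
If $\varphi$ is a polynomial with constant second derivative $-2c$, then
\[
\|h+\varphi(u)\|_\beta^2=\|h\|_\beta^2+\int_0^L\varphi'(s)^2\,ds+4c\,A_{p,q,\beta}.
\]
\end{lemma}

\begin{proof}
Let $F=2h\,\varphi'(u)+\int_0^u\varphi'(s)^2ds$, which belongs to $\cP(\beta)$. The
product rule gives $F'=2h'\varphi'(u)-4c\,h\,u'+\varphi'(u)^2u'$, so
\[
\big(h'+\varphi'(u)u'\big)^2=(h')^2+u'F'+4c\,h\,(u')^2 .
\]
We integrate over $\beta$. The last term gives $4c\,A_{p,q,\beta}$ by definition. By
\eqref{eqn green}, the middle term gives $F(q)-F(p)=\int_0^L\varphi'(s)^2ds$.
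\end{proof}

The immersion formula follows by putting the two lemmas together.

\begin{theorem}[Cinkir]\label{thm main}
Let $\ga$, $\beta_i$ and $G$ be as above. Then
\[
\tau(G)=\tau(\ga)+\sum_i\Big(\tau(\beta_i)-\frac{L_i}{4}
+\frac{A_{p_i,q_i,\beta_i}}{L_i+R_i}\Big).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem norm} with $\varphi(s)=s$, together with \eqref{eqn hu} and
Lemma~\ref{lem tau}, gives
\begin{equation}\label{eqn taubeta}
4\tau(\beta_i)=\|h_i\|_{\beta_i}^2+L_i .
\end{equation}
Fix $y\in V(\ga)$. Then
\begin{equation*}
\begin{split}
4\tau(G)&=\sum_i\|h_i+\varphi_i(u_i)\|_{\beta_i}^2,
\quad\text{by Lemmas~\ref{lem tau} and \ref{lem res};}\\
&=\|r_\ga(\cdot,y)\|_\ga^2+\sum_i\Big(\|h_i\|_{\beta_i}^2
+\frac{4A_{p_i,q_i,\beta_i}}{L_i+R_i}\Big),
\quad\text{by Lemma~\ref{lem norm};}\\
&=4\tau(\ga)+\sum_i\Big(4\tau(\beta_i)-L_i+\frac{4A_{p_i,q_i,\beta_i}}{L_i+R_i}\Big),
\quad\text{by \eqref{eqn taubeta}.}\qedhere
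\end{split}
\end{equation*}
\end{proof}

In \cite{C2} the formula is stated for graphs of total length $1$, as follows. Let
$\ell(\ga)=1$. For each edge $e_i$, let $\beta^i$ be a graph with $\ell(\beta^i)=1$
and distinct marked points $p_i$, $q_i$, and put $r_i=r_{\beta^i}(p_i,q_i)$. Take
$\beta_i$ to be $\beta^i$ with its lengths multiplied by $L_i/r_i$. The resulting
graph $G$ is the \textit{full immersion} $\ga\star\prod_i\beta^i_{p_i,q_i}$. It is
written $\ga\star\beta_{p,q}$ if the same marked graph $(\beta,p,q)$ is used for every
edge.

\begin{corollary}\cite[Theorems 4.9 and 4.7]{C2}\label{cor normalized}
For $G=\ga\star\prod_i\beta^i_{p_i,q_i}$, we have
\[
\tau(G^N)\sum_i\frac{L_i}{r_i}=\tau(\ga)-\frac14
+\sum_i\Big(\frac{L_i\,\tau(\beta^i)}{r_i}
+\frac{L_i^2A_{p_i,q_i,\beta^i}}{(L_i+R_i)\,r_i^2}\Big).
\]
In particular,
\[
\tau\big((\ga\star\beta_{p,q})^N\big)=\tau(\beta)-\frac{r_\beta(p,q)}{4}
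+r_\beta(p,q)\,\tau(\ga)+\frac{A_{p,q,\beta}}{r_\beta(p,q)}\sum_i\frac{L_i^2}{L_i+R_i}.
\]
\end{corollary}

\begin{proof}
We have $\ell(G)=\sum_iL_i/r_i$. By scaling, $\tau(G)=\ell(G)\tau(G^N)$,
$\tau(\beta_i)=(L_i/r_i)\tau(\beta^i)$ and
$A_{p_i,q_i,\beta_i}=(L_i/r_i)^2A_{p_i,q_i,\beta^i}$. Substitute these in
Theorem~\ref{thm main} and use $\sum_iL_i=1$.
\end{proof}

\begin{remark}
Equation \eqref{eqn taubeta} is \cite[Theorem 2.21]{C2}. Here it is the linear case of
Lemma~\ref{lem norm} and needs no separate proof.
\end{remark}

\section{How the tau constant changes under other operations}\label{sec operations}

In this section, we specialize Theorem~\ref{thm main}. A segment of length $L$ with
end points $p$, $q$ has $h=0$, so its tau constant is $L/4$ and $A_{p,q}=0$. A circle
of length $L$ has $r(s,0)=s-s^2/L$ by \eqref{eqn phi}, so its tau constant is $L/12$.

\begin{corollary}\cite[Theorem 5.1]{C2}\label{cor union}
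Suppose that the metrized graphs $\ga_1$ and $\ga_2$ meet in exactly two points $p$
and $q$, and let $S=r_{\ga_1}(p,q)+r_{\ga_2}(p,q)$. Then
\[
\tau(\ga_1\cup\ga_2)=\tau(\ga_1)+\tau(\ga_2)-\frac{S}{6}
+\frac{A_{p,q,\ga_1}+A_{p,q,\ga_2}}{S}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm main} to the circle with two edges of lengths
$L_i=r_{\ga_i}(p,q)$, taking $\beta_i=\ga_i$. Here $L_i+R_i=S$ for $i=1,2$.
\end{proof}

\begin{corollary}\cite[Corollary 7.2]{C2}\label{cor identify}
If $\beta_{pq}$ is obtained from $\beta$ by identifying two distinct points $p$ and
$q$, then
\[
\tau(\beta_{pq})=\tau(\beta)-\frac{r_\beta(p,q)}{6}+\frac{A_{p,q,\beta}}{r_\beta(p,q)}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm main} to a single self-loop of length $r_\beta(p,q)$, taking
$\beta_1=\beta$.
\end{proof}

\begin{corollary}\cite[Corollary 5.3 and Lemma 6.1]{C2}
Suppose that $e_i$ is neither a bridge nor a self-loop, and let $\overline{\ga}_i$ be
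the graph obtained from $\ga$ by contracting $e_i$. Then
\begin{align*}
\tau(\ga)&=\tau(\ga-e_i)+\frac{L_i}{12}-\frac{R_i}{6}
+\frac{A_{p_i,q_i,\ga-e_i}}{L_i+R_i},\\
\tau(\overline{\ga}_i)&=\tau(\ga-e_i)-\frac{R_i}{6}+\frac{A_{p_i,q_i,\ga-e_i}}{R_i}.
\end{align*}
\end{corollary}

\begin{proof}
Use Corollary~\ref{cor union} for $e_i$ and $\ga-e_i$, and
Corollary~\ref{cor identify} for $\ga-e_i$.
\end{proof}

\begin{corollary}\cite[Theorem 3.4]{C2}
Let $n\geq 2$, and let $\ga^{DA,n}$ be obtained from $\ga$ by putting $n$ parallel
edges of length $L_i/n$ in the place of each $e_i$. Then
\[
\tau(\ga^{DA,n})=\frac{\tau(\ga)}{n^2}+\frac{(n-1)^2}{12n^2}\,\ell(\ga)
+\frac{n-1}{6n^2}\sum_i\frac{L_i^2}{L_i+R_i}.
\]
\end{corollary}

\begin{proof}
Let $\beta_i$ consist of $n$ parallel edges of length $nL_i$, so that $G$ is
$\ga^{DA,n}$ with its lengths multiplied by $n^2$. On each edge $[0,nL_i]$ of
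$\beta_i$ we have $u_i(s)=s/n$. The other $n-1$ edges have joint resistance
$nL_i/(n-1)$, so \eqref{eqn phi}, applied to the graph $\beta_i$ with $y=p_i$, gives
$r_{\beta_i}(s,p_i)=s-(n-1)s^2/(n^2L_i)$. Hence
\[
h_i(s)=\frac{(n-1)\,s\,(nL_i-s)}{n^2L_i},\qquad
\|h_i\|_{\beta_i}^2=\frac{(n-1)^2L_i}{3},\qquad
A_{p_i,q_i,\beta_i}=\frac{(n-1)L_i^2}{6}.
\]
Now use \eqref{eqn taubeta} and Theorem~\ref{thm main}, and divide by $n^2$.
\end{proof}

\end{document}
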